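\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}

\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\Eb}{\mathbf E}
\newcommand{\ab}{\mathbf a}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bb}{\mathfrak b}
\newcommand{\G}{\mathcal G}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Egs}{\mathrm E_{\mathrm{g.st}}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[3D Ginzburg-Landau functional]{The ground state energy of the three
dimensional Ginzburg-Landau functional:\\
{\small a short proof by averaging over cubes}}
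\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais, Kachmar and Persson proved that, near and above the second critical
field, the three dimensional Ginzburg-Landau ground state energy is to leading
order the sum of a surface term and a bulk term. We give a short and
self-contained proof of their theorem. The energy is compared, from above and
from below, with a single quantity: the lowest energy that a small cube can
carry, averaged over all positions of the cube. The same comparison constructs
the limiting energies. The proof uses neither minimizers nor the Ginzburg-Landau
equations, and it gives an explicit remainder.
\end{abstract}

\maketitle

\section{Introduction and main results}

A type~II superconductor in a strong and increasing magnetic field becomes normal
in two stages. At the second critical field $H_{C_2}$, superconductivity leaves
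the interior of the sample. A thin layer along the boundary survives up to the
third critical field $H_{C_3}$. In three dimensions, the strength of this layer
depends on the angle between the field and the boundary.

The monographs \cite{FH-b,SS} present the mathematical theory. In the plane, the
bulk energy was determined in \cite{SS02,AS}, the surface energy in \cite{P},
and the transition between them in \cite{FK}. In three dimensions, after work of
Almog \cite{Al} and Pan \cite{Pa}, the corresponding results were obtained by
Fournais and Kachmar \cite{FK3D} and by Fournais, Kachmar and Persson \cite{FKP}.
This paper gives a short proof of the main theorem of \cite{FKP}.

Let $\Omega\subset\R^3$ be open and bounded, with smooth boundary. Put
$\beta=(0,0,1)$, $\Fb(x)=(-x_2/2,x_1/2,0)$ and $\nabla_\Ab=\nabla-i\Ab$. For a
material parameter $\kappa>0$ and a field intensity $H>0$, the Ginzburg-Landau
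functional is
\begin{equation}\label{eq-GL}
\mathcal E(\psi,\Ab)=\int_\Omega\Bigl(|\nabla_{\kappa H\Ab}\psi|^2
-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Bigr)dx
+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2\,dx\,.
\end{equation}
Here $\psi\in H^1(\Omega;\C)$, $\Div\Ab=0$, and $\Ab-\Fb$ lies in the homogeneous
Sobolev space $\dot H^1(\R^3)$. The infimum of $\mathcal E$ is the ground state
energy $\Egs(\kappa,H)$.

The asymptotics of $\Egs$ involve two model problems. Let $K_R=(-R/2,R/2)^2$.
\begin{itemize}
\item \emph{Bulk.} For $h>0$ and $\Ab_0=(-x_2/2,x_1/2)$, set
\begin{gather}
m_0(h,R)=\inf_{u\in H^1_0(K_R)}\int_{K_R}
\bigl(h|\nabla_{\Ab_0}u|^2-|u|^2+\tfrac12|u|^4\bigr)dx\,,\nonumber\\
g(h)=\lim_{R\to\infty}\frac{m_0(h,R)}{R^2}\,,\qquad
E_2=\lim_{h\nearrow1}\frac{g(h)}{(1-h)^2}\,.\label{eq-g}
\end{gather}
\item \emph{Surface.} For $0<\bb\leq1$, $\nu\in[0,\pi/2]$ and
$\Eb_\nu=(0,0,x_1\cos\nu+x_2\sin\nu)$, set
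\begin{gather}
d(\bb,\nu;R)=\inf_u\int_{(0,\infty)\times K_R}
\bigl(|\nabla_{\Eb_\nu}u|^2-\bb|u|^2+\tfrac\bb2|u|^4\bigr)dx\,,\nonumber\\
E(\bb,\nu)=\lim_{R\to\infty}\frac{d(\bb,\nu;R)}{R^2}\,.\label{eq-E}
\end{gather}
The infimum is over functions with $u,\nabla_{\Eb_\nu}u\in L^2$ that vanish on
$(0,\infty)\times\partial K_R$.
\end{itemize}
These are the constants of \cite{FKP}. The existence of the three limits will be
proved along the way. For $x\in\partial\Omega$, let $\nu(x)\in[0,\pi/2]$ be the
angle between $\beta$ and the tangent plane at $x$. We write $d\sigma$ for the
surface measure and, in the statements below, $\bb=\min(\kappa/H,1)$.

\begin{thm}[{\cite[Theorem~1.1]{FKP}}]\label{thm-main}
Let $\mu(\kappa)\to0$ as $\kappa\to\infty$. There are $\kappa_0>0$ and a function
$\err(\kappa)\to0$ such that, for all $\kappa\geq\kappa_0$ and all
$H\geq\kappa-\mu(\kappa)\kappa$,
\[
\Bigl|\Egs(\kappa,H)-\sqrt{\kappa H}\int_{\partial\Omega}E(\bb,\nu(x))\,d\sigma
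-E_2|\Omega|\,[\kappa-H]_+^2\Bigr|
\leq\err(\kappa)\max\bigl(\kappa,[\kappa-H]_+^2\bigr)\,.
\]
\end{thm}

We obtain it from the following quantitative version.

\begin{thm}\label{thm-rate}
There are $C,\kappa_0>0$, depending only on $\Omega$, such that for all
$\kappa\geq\kappa_0$ and $H\geq\kappa/2$,
\[
\Bigl|\Egs(\kappa,H)-\sqrt{\kappa H}\int_{\partial\Omega}E(\bb,\nu(x))\,d\sigma
-\kappa^2|\Omega|\,g(H/\kappa)\Bigr|
\leq C\kappa^{-1/12}\max\bigl(\kappa,[\kappa-H]_+^2\bigr)\,.
\]
\end{thm}

The method also gives the companion result on order parameters,
\cite[Theorem~1.2]{FKP}. It plays no role in the proof of the first two theorems.
For a closed set $S\subset\R^3$, let
\[
M(S)=-\sqrt{\kappa H}\int_{S\cap\partial\Omega}E(\bb,\nu(x))\,d\sigma
-E_2\,|S\cap\Omega|\,[\kappa-H]_+^2\,.
\]

\begin{thm}\label{thm-op}
Let $D\subset\Omega$ be measurable. The following statements hold as
$\kappa\to\infty$, uniformly for $H$ as in Theorem~\ref{thm-main}.
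\begin{enumerate}
\item Every critical point $(\psi,\Ab)$ of $\mathcal E$ satisfies
\[
\frac{\kappa^2}2\int_D|\psi|^4\,dx\leq M(\overline D)
+o\bigl(\max(\kappa,[\kappa-H]_+^2)\bigr)\,.
\]
\item Equality holds for minimizers, provided that
$\overline D\cap\overline{\Omega\setminus D}$ has zero volume and meets
$\partial\Omega$ in a set of zero area.
\end{enumerate}
\end{thm}

The area condition in (2) is not stated in \cite{FKP}, but it is used there when
the energy of $\Omega\setminus D$ is subtracted from the total.

The only earlier proof of Theorem~\ref{thm-main} known to us is the original one.
It constructs minimizers of the half-space problem, proves weighted decay
estimates for them, and shows that $E$ is continuous. It controls the induced
field by Almog's $L^4$ bound and by elliptic estimates for the Ginzburg-Landau
system. It builds a trial state on two scales along the boundary, and it excludes
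large $H$ through the asymptotics of $H_{C_3}$. Both bounds on the bulk term are
imported from \cite{FK3D}. None of these steps is needed here. They are replaced
by three observations.
\begin{itemize}
\item Each error in the quadratic part of the energy amounts to a small change in
the coefficient of $|u|^2$. The quartic term absorbs such a change
(Lemma~\ref{lem-shift}), so no a priori bound on $\|u\|_2$ is required.
\item Averaging over the position of a cube gives matching upper and lower bounds
in any domain (Lemma~\ref{lem-av}). This one lemma treats the bulk model, the
half-space model and the sample, with no covering of $\partial\Omega$ and no
Riemann sums.
\item In a small cube, the Poincar\'e inequality lets the field energy pay for
the removal of the induced field (Lemma~\ref{lem-field}).
\end{itemize}

The tools have a history. Localization by a translated cut-off appears in Lieb
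\cite{L} and in the sliding method of Conlon, Lieb and Yau \cite{CLY}. Averages
over cells are used for thermodynamic limits in \cite{HLS}, for two-sided local
density estimates in \cite{LLS}, and for Ginzburg-Landau lower bounds in
\cite{SS}. The control of the mass by the quartic term is in the spirit of
\cite{Al}, and the homogeneity \eqref{eq-hom} underlies Kachmar's formula for the
bulk energy \cite{K}. Subtracting a constant from the potential in each cell is
a step of \cite{FKP}. Our contribution is to combine these tools so that they
capture the surface term and the bulk term together.

\section{Auxiliary results}

Throughout, $\ell\geq1$ and
\[
\delta=\ell^{-1/4}\,.
\]
We denote by $Q_\ell(y)$ the open cube of center $y$ and side $\ell$, with edges
parallel to the axes. It lies in the ball of radius $\sqrt3\,\ell/2<\ell$ about
$y$. Constants $C$, and those implicit in $\Oo$, depend at most on $\Omega$.

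\subsection{Local energies}
For open sets $U,V\subset\R^3$ and $b\in\R$, define
\[
\G_b(u,\Ab;U)=\int_U\bigl(|\nabla_\Ab u|^2-b|u|^2+\tfrac12|u|^4\bigr)dx\,,\qquad
e_b(U,V)=\inf_{u\in H^1_c(V)}\G_b(u,\Fb;U)\,.
\]
Here $H^1_c(V)$ consists of the functions in $H^1(\R^3;\C)$ with compact support
in $V$. Thus $U$ is the sample and $V$ is a window with Dirichlet conditions.

We have $-\frac12b^2|U\cap V|\leq e_b(U,V)\leq0$, and $e_b$ is non-increasing in
$b$. Since $\Fb(\cdot+z)-\Fb$ is a gradient, $e_b(U+z,V+z)=e_b(U,V)$. The function
$y\mapsto e_b(U,Q_\ell(y))$ is upper semicontinuous, hence measurable.
Multiplying $u$ by $\sqrt{\alpha/\gamma}$ gives, for $\alpha,\gamma>0$,
\begin{equation}\label{eq-hom}
\inf_{u\in H^1_c(V)}\int_U\bigl(\alpha|\nabla_\Fb u|^2-b|u|^2
+\tfrac\gamma2|u|^4\bigr)dx=\frac{\alpha^2}\gamma\,e_{b/\alpha}(U,V)\,.
\end{equation}
In particular, if $\gamma=1$ and $\alpha=(1+\tau)^{-1}$ with $\tau\geq0$, this
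infimum is at least $e_{(1+\tau)b}(U,V)$.

The first two components $D_1,D_2$ of $\nabla_\Fb$ satisfy $[D_1,D_2]=-i$.
Expanding $\|(D_1+iD_2)u\|_2^2\geq0$ gives the Landau bound
\begin{equation}\label{eq-Landau}
\int_{\R^3}|\nabla_\Fb u|^2\,dx\geq\int_{\R^3}|u|^2\,dx\,,\qquad u\in H^1_c(\R^3)\,,
\end{equation}
and likewise for $\Ab_0$ in the plane. Consequently,
\begin{equation}\label{eq-inside}
-\tfrac12[b-1]_+^2\,|V|\leq e_b(U,V)\leq0\qquad\text{if $V\subset U$ is bounded}.
\end{equation}

\begin{lem}\label{lem-shift}
If $|U\cap V|<\infty$ and $b,b'\in\R$, then
\[
|e_{b'}(U,V)-e_b(U,V)|\leq\delta\,|e_b(U,V)|+\delta^{-1}(b'-b)^2\,|U\cap V|\,.
\]
\end{lem}

\begin{proof}
Since $\delta\leq1$, completing the square gives
\begin{equation}\label{eq-square}
\tfrac12|u|^4-r|u|^2\geq\frac{|u|^4}{2(1+\delta)}-\frac{r^2}\delta\,,\qquad r\in\R\,.
\end{equation}
If $r=b'-b\geq0$, then \eqref{eq-square} and \eqref{eq-hom} yield
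$e_b\geq e_{b'}\geq(1+\delta)e_b-\delta^{-1}r^2|U\cap V|$. If $b'<b$, exchange $b$
and $b'$ and use $|e_{b'}|\leq|e_b|$.
\end{proof}

We record a special case. If $b'=b+\Oo(\ell^{-7/4})$ and $Q=Q_\ell(y)$, then
\begin{equation}\label{eq-shift}
|e_{b'}(U,Q)-e_b(U,Q)|\leq\delta\,|e_b(U,Q)|+C\delta\ell^{-3}|U\cap Q|\,.
\end{equation}

\subsection{Averaging over cubes}
Choose $\chi\in C_c^\infty(Q_\ell(0))$ with $0\leq\chi\leq1$,
$|\nabla\chi|\leq C/(\delta\ell)$, and $\chi=1$ on $Q_{(1-\delta/6)\ell}(0)$. Then
\[
m:=\int\chi^2\,dx\geq\frac{\ell^3}{1+\delta}\,,\qquad
s:=\frac1m\int|\nabla\chi|^2\,dx\leq\frac C{\delta\ell^2}=C\ell^{-7/4}\,.
\]
Put $\chi_y=\chi(\cdot-y)$. Because $\int\chi\nabla\chi\,dx=0$, we have pointwise
\[
\int_{\R^3}|\nabla_\Ab(\chi_yu)|^2\,dy=m|\nabla_\Ab u|^2+ms|u|^2\,.
\]
Together with $\chi^4\leq\chi^2$, this gives, for $u\in H^1_c(\R^3)$ and real
$\Ab\in H^1_{\rm loc}$,
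\begin{equation}\label{eq-IMS}
\G_b(u,\Ab;U)\geq\frac1m\int_{\R^3}\G_{b+s}(\chi_yu,\Ab;U)\,dy\,.
\end{equation}

\begin{lem}\label{lem-av}
For all open sets $U,V$ and all $b\in\R$,
\[
\frac{1+\delta}{\ell^3}\int_{\{y\,:\,Q_\ell(y)\cap V\neq\emptyset\}}
e_{b+s}(U,Q_\ell(y))\,dy\ \leq\ e_b(U,V)\ \leq\
\frac1{\ell^3}\int_{\{y\,:\,Q_\ell(y)\subset V\}}e_b(U,Q_\ell(y))\,dy\,.
\]
\end{lem}

\begin{proof}
The lower bound is \eqref{eq-IMS} with $\Ab=\Fb$. For the upper bound, fix $z$.
The cubes $Q_\ell(y)$ with $y\in z+\ell\Z^3$ are disjoint, so test functions in
finitely many of them can be added. As all the energies are non-positive,
\[
e_b(U,V)\leq\sum_{y\in z+\ell\Z^3,\ Q_\ell(y)\subset V}e_b(U,Q_\ell(y))\,.
\]
Now average over $z\in(0,\ell)^3$.
\end{proof}

\section{The universal constant $E_2$}

\begin{prop}\label{prop-bulk}
The limits in \eqref{eq-g} exist, and $-\frac12[1-h]_+^2\leq g(h)\leq0$. For all
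$b>0$ and $\ell\geq1$,
\[
\bigl|\ell^{-3}e_b(\R^3,Q_\ell(0))-b^2g(1/b)\bigr|
\leq C\delta\bigl([b-1]_+^2+\ell^{-3}\bigr)\,.
\]
\end{prop}

\begin{proof}
Let $V=K_R\times(0,T)$. Dropping $|\partial_3u|^2$ and using the planar version
of \eqref{eq-hom}, we get $e_b(\R^3,V)\geq Tb^2m_0(1/b,R)$. Conversely, take test
functions $v(x_1,x_2)\eta(x_3)$, where $v\in C_c^\infty(K_R)$ is fixed and
$\eta\in C_c^\infty(0,T)$ equals $1$ on $[1,T-1]$, with $|\eta|+|\eta'|\leq C$.
They show that
\[
\lim_{T\to\infty}T^{-1}e_b(\R^3,V)=b^2m_0(1/b,R)\,.
\]
Write $\gamma_\ell(b)=\ell^{-3}e_b(\R^3,Q_\ell(0))$. Apply Lemma~\ref{lem-av},
divide by $T$ and let $T\to\infty$. For $R>\ell$, this gives
\[
(1+\delta)(R+\ell)^2\gamma_\ell(b+s)\leq b^2m_0(1/b,R)\leq(R-\ell)^2\gamma_\ell(b)\,.
\]
So every limit point of $b^2m_0(1/b,R)/R^2$ lies in
$[(1+\delta)\gamma_\ell(b+s),\gamma_\ell(b)]$. By \eqref{eq-inside} and
\eqref{eq-shift}, this interval has length at most
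$C\delta([b-1]_+^2+\ell^{-3})$. Since $\ell$ is arbitrary, the limit $g$ exists
and the estimate holds. The bounds on $g$ follow from \eqref{eq-inside}.

For $0<h<1$, the substitution $u=\sqrt{1-h}\,v$ gives
\[
\frac{m_0(h,R)}{(1-h)^2}=\inf_{v\in H^1_0(K_R)}\Bigl\{\frac h{1-h}
\int\bigl(|\nabla_{\Ab_0}v|^2-|v|^2\bigr)dx
+\int\bigl(\tfrac12|v|^4-|v|^2\bigr)dx\Bigr\}\,.
\]
The first integral is non-negative by the Landau bound. Hence $g(h)/(1-h)^2$ is
non-decreasing and bounded on $(0,1)$, and $E_2$ exists.
\end{proof}

\section{Reduced Ginzburg-Landau energy}

Let $n$ be a unit vector, and define $\nu\in[0,\pi/2]$ by
$\sin\nu=|\beta\cdot n|$. Put $P=\{x\cdot n>0\}$ and $S_T=\{0<x\cdot n<T\}$. All
constants in this section are independent of $n$.

\subsection{Rough estimates}

\begin{lem}\label{lem-half}
Let $b\leq1$ and let $V$ be open.
\begin{enumerate}
\item $|e_b(P,Q_\ell(y))|\leq C\ell^2$ for all $y$.
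\item $e_b(P,V)\geq(1+\delta)\,e_b(P,V\cap\{x\cdot n<2\ell\})
-C\delta^{-1}\ell^{-4}|V\cap S_\ell|$.
\item There is a universal $\theta\in(0,1]$ such that $e_b(P,V)=0$ for
$b\leq\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $q(u)=\int_P(|\nabla_\Fb u|^2-b|u|^2)\,dx$ and
$\vartheta=\frac\pi2\min(1,[x\cdot n]_+/T)$. The function $u\sin\vartheta$
vanishes outside $P$, so $q(u\sin\vartheta)\geq0$ by \eqref{eq-Landau}. Therefore
\begin{equation}\label{eq-cut}
q(u)=q(u\cos\vartheta)+q(u\sin\vartheta)-\int_P|\nabla\vartheta|^2|u|^2\,dx
\geq q(u\cos\vartheta)-\frac{\pi^2}{4T^2}\int_{S_T}|u|^2\,dx\,.
\end{equation}
With $T=1$ we get $q(u)\geq-4\int_{S_1}|u|^2$. Hence
$e_b(P,V)\geq-8|V\cap S_1|$, which proves (1). For (2), take $T=\ell$, absorb the
last term of \eqref{eq-cut} by \eqref{eq-square}, and apply \eqref{eq-hom} to
$u\cos\vartheta$.

For (3), consider the lowest Neumann eigenvalue of $-\nabla_\Fb^2$ on a unit cube
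in arbitrary position. It depends only on the orientation of the cube, and it
does so continuously. It is positive, because $\nabla_\Fb u=0$ implies
$u=i[D_1,D_2]u=0$. By compactness it has a lower bound $\theta\in(0,1]$. Tiling
$P$ by unit cubes gives $q\geq0$ for $b\leq\theta$.
\end{proof}

\subsection{The thermodynamic limit}
For $0<\bb\leq1$, set
\[
w_\ell=\ell^{-3}\int_\R e_\bb(P,Q_\ell(tn))\,dt\,.
\]
The integrand vanishes for $|t|\geq\sqrt3\,\ell/2$. Indeed, the cube then misses
$P$ or lies in $P$, and in the second case \eqref{eq-inside} applies. So
$|w_\ell|\leq C$ by Lemma~\ref{lem-half}(1).

\begin{prop}\label{prop-surf}
The limit in \eqref{eq-E} exists, and $|w_\ell-\bb E(\bb,\nu)|\leq C\delta$ for
all $\ell\geq1$. The function $E$ is bounded, is Borel measurable in $\nu$, and
vanishes for $\bb\leq\theta$.
\end{prop}

\begin{proof}
Choose a direct orthonormal frame with first vector $n$, in which
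$\beta=\pm(\sin\nu,-\cos\nu,0)=\pm\curl\Eb_\nu$. Let $Z_R$ be the cylinder
$\R\times K_R$ in this frame. Restrictions of functions in $H^1_c(Z_R)$ are dense
among those admissible for $d$: cut off at large $x_1$ and reflect in
$\{x_1=0\}$. A gauge transformation, complex conjugation if the sign is negative,
and \eqref{eq-hom} thus give
\[
\bb\,d(\bb,\nu;R)=e_\bb(P,Z_R)\,.
\]
Note that $e_b(P,Q_\ell(y))$ depends on $y$ only through $y\cdot n$. For
$R>2\ell$, the upper bound of Lemma~\ref{lem-av} yields
\[
e_\bb(P,Z_R)\leq(R-2\ell)^2w_\ell\,.
\]
For the converse, apply Lemma~\ref{lem-half}(2), and then the lower bound of
Lemma~\ref{lem-av} with the window $Z_R\cap\{x\cdot n<2\ell\}$. We obtain
\[
e_\bb(P,Z_R)\geq(1+\delta)^2(R+2\ell)^2\,\ell^{-3}
\int_{-\ell}^{3\ell}e_{\bb+s}(P,Q_\ell(tn))\,dt-C\delta R^2\,.
\]
By \eqref{eq-shift} and Lemma~\ref{lem-half}(1), replacing $\bb+s$ by $\bb$
changes the integrand by $\Oo(\delta\ell^2)$. So every limit point of
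$\bb\,d(\bb,\nu;R)/R^2$ lies in $[w_\ell-C\delta,w_\ell]$. Since $\ell$ is
arbitrary, the limit exists and the estimate holds.

By Lemma~\ref{lem-half}(3), $E=0$ for $\bb\leq\theta$. Otherwise
$|E|\leq C/\theta$. Finally, $d(\bb,\cdot\,;R)$ is an infimum of continuous
functions of $\nu$, one for each compactly supported $u$. Hence it is Borel
measurable, and so is $E(\bb,\cdot)$.
\end{proof}

\section{The average energy of a cube}

From now on $\kappa$ is large and $H\geq\kappa/2$. We set
\[
L=\sqrt{\kappa H}\,,\qquad b=\frac\kappa H\in(0,2]\,,\qquad \bb=\min(b,1)\,,\qquad
\epsilon=[b-1]_+\,,\qquad \Omega_L=L\Omega\,,
\]
and we fix
\[
\ell=L^{1/3}\,,\qquad\text{so that}\quad\delta=L^{-1/12}\,.
\]
Since $L\geq\kappa/\sqrt2$, the length $\ell$ is large uniformly in $H$. Errors
will be measured against $N=L^2+L^3\epsilon^2$. The quantity that will be compared
with $\Egs$ is
\[
W(c)=\ell^{-3}\int_{\R^3}e_c(\Omega_L,Q_\ell(y))\,dy\,.
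\]

\subsection{Flattening the boundary}

\begin{lem}\label{lem-flat}
Let $p\in\partial\Omega_L$, with inward unit normal $n$, and let $|t|\leq\ell$.
With $P=\{x\cdot n>0\}$ and $\rho=C/\ell$, we have for all $c\leq2$
\[
e_{c+\rho}(P,Q_{\ell+1}(tn))\leq e_c(\Omega_L,Q_\ell(p+tn))
\leq e_{c-\rho}(P,Q_{\ell-1}(tn))\,.
\]
\end{lem}

\begin{proof}
By translation invariance we may take $p=0$. Write $x=x'+(x\cdot n)n$. The
curvatures of $\partial\Omega_L$ are $\Oo(1/L)$. Hence, in the ball
$\{|x|<3\ell\}$, the set $\Omega_L$ is given by $x\cdot n>f(x')$, where
\[
|f|\leq C\ell^2/L=C/\ell\,,\qquad|\nabla f|\leq C/\ell^2\,.
\]
The shear $\Phi(x)=x+f(x')n$ preserves volume, moves points by $\Oo(1/\ell)$, and
locally maps $P$ onto $\Omega_L$. If $u\in H^1_c(Q_\ell(tn))$, then
$v=u\circ\Phi\in H^1_c(Q_{\ell+1}(tn))$ and
\[
\nabla_\Fb v=(d\Phi)^T(\nabla_\Fb u)\circ\Phi
+i\bigl[(d\Phi)^T\,\Fb\circ\Phi-\Fb\bigr]v\,.
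\]
Since $|\Fb|\leq C\ell$ in the ball, the bracket is $\Oo(1/\ell)$. With
$\tau=C/\ell$, it follows that
$|\nabla_\Fb v|^2\leq(1+\tau)|\nabla_\Fb u|^2\circ\Phi+\tau|v|^2$. Therefore, by
\eqref{eq-hom},
\[
\G_c(u,\Fb;\Omega_L)\geq\int_P\Bigl(\frac{|\nabla_\Fb v|^2}{1+\tau}
-(c+\tau)|v|^2+\tfrac12|v|^4\Bigr)dx
\geq e_{(1+\tau)(c+\tau)}(P,Q_{\ell+1}(tn))\,.
\]
This proves the first inequality with $\rho=4\tau$. For the second, repeat the
argument with the inverse shear $x\mapsto x-f(x')n$, starting from
$H^1_c(Q_{\ell-1}(tn))$ and the parameter $c-\rho$.
\end{proof}

\subsection{Splitting into bulk and surface terms}

\begin{prop}\label{prop-W}
We have $W(c)=0$ for $c\leq3\theta/4$, and
\[
W(b)=L^2b\int_{\partial\Omega}E(\bb,\nu(x))\,d\sigma
+L^3|\Omega|\,b^2g(1/b)+\Oo(\delta N)\,.
\]
In particular, $|W(b)|\leq CN$.
\end{prop}

\begin{proof}
Suppose first that $\dist(y,\partial\Omega_L)\geq\ell$. If $y\notin\Omega_L$, the
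cube $Q_\ell(y)$ misses $\Omega_L$ and contributes nothing. If $y\in\Omega_L$, it
lies in $\Omega_L$, and Proposition~\ref{prop-bulk} gives
\begin{equation}\label{eq-deep}
\ell^{-3}e_b(\Omega_L,Q_\ell(y))=b^2g(1/b)+\Oo(\delta N/L^3)\,.
\end{equation}
These interior points fill a volume $L^3|\Omega|(1+\Oo(\ell/L))$, and
$|b^2g(1/b)|\leq\epsilon^2/2$.

Every other point is uniquely of the form $y=p+tn$, with $p\in\partial\Omega_L$,
$n$ the inward normal at $p$, and $|t|<\ell$. In these coordinates
$dy=(1+\Oo(\ell/L))\,dt\,d\sigma(p)$. We have
$|b\pm\rho-\bb|\leq\epsilon+C/\ell$ and $\delta^{-2}\leq\ell$. So
Lemmas~\ref{lem-shift} and~\ref{lem-half}(1) give
\[
\bigl|e_{b\pm\rho}(P,Q_{\ell\pm1}(tn))-e_\bb(P,Q_{\ell\pm1}(tn))\bigr|
\leq C\delta\ell^2+C\delta^{-1}(\epsilon^2+\ell^{-2})\ell^3
\leq C\delta\ell^2N/L^2\,.
\]
The integral of $e_\bb(P,Q_{\ell\pm1}(tn))$ over $|t|<\ell$ equals
$(\ell\pm1)^3w_{\ell\pm1}$. By Lemma~\ref{lem-flat} and
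Proposition~\ref{prop-surf}, we conclude that
\begin{equation}\label{eq-layer}
\ell^{-3}\int_{-\ell}^{\ell}e_b(\Omega_L,Q_\ell(p+tn))\,dt
=b\,E(\bb,\nu(p/L))+\Oo(\delta N/L^2)\,.
\end{equation}
Here we replaced the factor $\bb$ by $b$, using
$b-\bb=\epsilon\leq\delta+\epsilon^2/\delta\leq\delta N/L^2$. Integrating
\eqref{eq-deep} in $y$ and \eqref{eq-layer} in $p$ proves the formula.

If $c\leq3\theta/4$, the interior cubes have zero energy by \eqref{eq-inside}. So
do the cubes near the boundary, by Lemmas~\ref{lem-flat} and~\ref{lem-half}(3).
\end{proof}

\section{Lower and upper bounds}

Given $(\psi,\Ab)$, put
\[
u(x)=\sqrt b\,\psi(x/L)\,,\qquad\ab(x)=L\,(\Ab-\Fb)(x/L)\,,
\]
and extend $u$ from $\Omega_L$ to an element of $H^1_c(\R^3)$. Since $\Div\ab=0$,
we have $\|\curl\ab\|_2=\|\nabla\ab\|_2$. A change of variables gives
\begin{equation}\label{eq-scale}
Lb\,\mathcal E(\psi,\Ab)=\G_b(u,\Fb+\ab;\Omega_L)+bL^2\|\nabla\ab\|_{L^2(\R^3)}^2\,.
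\end{equation}

\begin{lem}\label{lem-field}
Suppose that $|\psi|\leq1$. For all $c\in\R$ and all measurable $Y\subset\R^3$,
\[
\frac1m\int_Y\G_c(\chi_yu,\Fb+\ab;\Omega_L)\,dy
\geq\frac{1+\delta}{\ell^3}\int_Ye_{(1+\ell^{-2})c}(\Omega_L,Q_\ell(y))\,dy
-b\ell^4\|\nabla\ab\|_{L^2(\R^3)}^2\,.
\]
\end{lem}

\begin{proof}
Let $\bar\ab$ be the mean of $\ab$ over $Q_\ell(y)$, and let
$v=e^{-i\bar\ab\cdot x}\chi_yu$. In $\Omega_L$ we have $|v|^2\leq b$, and so
\[
|\nabla_{\Fb+\ab}(\chi_yu)|^2=|\nabla_\Fb v-i(\ab-\bar\ab)v|^2
\geq\frac{|\nabla_\Fb v|^2}{1+\ell^{-2}}
-b\ell^2|\ab-\bar\ab|^2\,\mathbf 1_{Q_\ell(y)}\,.
\]
The Poincar\'e inequality in the cube and \eqref{eq-hom} now give
\[
\G_c(\chi_yu,\Fb+\ab;\Omega_L)\geq e_{(1+\ell^{-2})c}(\Omega_L,Q_\ell(y))
-\frac{b\ell^4}{\pi^2}\int_{Q_\ell(y)}|\nabla\ab|^2\,dx\,.
\]
Integrate over $Y$ and use $\ell^3/m\leq1+\delta\leq\pi^2$.
\end{proof}

\begin{prop}\label{prop-bounds}
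With $b'=(1+\ell^{-2})(b+s)=b+\Oo(\ell^{-7/4})$, we have
\[
(1+\delta)\,W(b')\leq Lb\,\Egs(\kappa,H)\leq W(b)\,.
\]
\end{prop}

\begin{proof}
\emph{Lower bound.} Replacing $\psi$ by $\psi/\max(1,|\psi|)$ increases neither
$|\nabla_{\kappa H\Ab}\psi|$ nor $\frac12|\psi|^4-|\psi|^2$. So we may assume that
$|\psi|\leq1$. Combine \eqref{eq-scale}, \eqref{eq-IMS} and Lemma~\ref{lem-field},
with $c=b+s$ and $Y=\R^3$. This gives
\[
Lb\,\mathcal E(\psi,\Ab)\geq(1+\delta)W(b')+b(L^2-\ell^4)\|\nabla\ab\|_2^2
\geq(1+\delta)W(b')\,.
\]

\emph{Upper bound.} Taking $\Ab=\Fb$ in \eqref{eq-scale} gives
$Lb\,\Egs\leq e_b(\Omega_L,\R^3)$. By Lemma~\ref{lem-av}, this is at most $W(b)$.
\end{proof}

\section{Proof of main theorems}

\subsection{Proof of Theorem~\ref{thm-rate}}
If $b\leq\theta/2$, then $b'\leq3\theta/4$, and
Propositions~\ref{prop-W} and~\ref{prop-bounds} give $\Egs=0$. The terms
$E(\bb,\nu)$ and $g(H/\kappa)$ vanish too, so there is nothing more to prove.

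Let $b>\theta/2$. Integrating \eqref{eq-shift} over $y$, we get
\begin{equation}\label{eq-WW}
\ell^{-3}\int_{\R^3}\bigl|e_{b'}(\Omega_L,Q_\ell(y))-e_b(\Omega_L,Q_\ell(y))\bigr|\,dy
\leq\delta|W(b)|+C\delta\ell^{-3}|\Omega_L|\leq C\delta N\,.
\end{equation}
Hence $Lb\,\Egs=W(b)+\Oo(\delta N)$ by Proposition~\ref{prop-bounds}. Insert
Proposition~\ref{prop-W} and divide by $Lb$. The theorem follows, because
\[
L^2b=\kappa^2\,,\qquad\delta\leq C\kappa^{-1/12}\,,\qquad
\frac N{Lb}=b^{-3/2}\kappa+[\kappa-H]_+^2\,.
\]

\subsection{Proof of Theorem~\ref{thm-main}}
Let $h=H/\kappa$. If $h\geq1$, then $g(h)=0=[\kappa-H]_+$. If
$1-|\mu(\kappa)|\leq h<1$, the definition of $E_2$ gives, uniformly in $h$,
\begin{equation}\label{eq-gE2}
\kappa^2g(h)=\frac{g(h)}{(1-h)^2}\,[\kappa-H]_+^2=(E_2+o(1))\,[\kappa-H]_+^2\,.
\end{equation}
So Theorem~\ref{thm-main} follows from Theorem~\ref{thm-rate}.\qed

\subsection{Proof of Theorem~\ref{thm-op}}
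Let $(\psi,\Ab)$ be a critical point. Varying $\psi$ in the direction
$[1-|\psi|^{-1}]_+\psi$ gives the usual maximum principle $|\psi|\leq1$. Varying
$\psi$ in the direction $\psi$, and $\Ab$ in the direction $\Ab-\Fb$, gives
\[
\|\nabla_{\kappa H\Ab}\psi\|_2\leq\kappa\|\psi\|_2\,,\qquad
\kappa H\|\curl(\Ab-\Fb)\|_{L^2(\R^3)}^2
\leq\|\Ab-\Fb\|_{L^2(\Omega)}\|\nabla_{\kappa H\Ab}\psi\|_2\,.
\]
By the Sobolev inequality, the field energy is therefore at most
$C\kappa^2\|\psi\|_2^2$. In the variables of \eqref{eq-scale}, this implies
$b\ell^4\|\nabla\ab\|_2^2\leq C\ell^{-2}\|u\|_2^2$. Here and below, norms of $u$
are taken over $\Omega_L$.

Next, the variation in the direction $\chi_y^2u$ gives
\[
\G_b(\chi_yu,\Fb+\ab;\Omega_L)=\int_{\Omega_L}\Bigl(|\nabla\chi_y|^2|u|^2
-\bigl(\chi_y^2-\tfrac12\chi_y^4\bigr)|u|^4\Bigr)dx\,.
\]
Integrate this over $Y=\{y:Q_\ell(y)\cap LD\neq\emptyset\}$, and use
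$\chi_y^4\leq\chi_y^2$ and Lemma~\ref{lem-field}. For every $c\geq b$, we obtain
\begin{equation}\label{eq-local}
\int_{LD}\bigl(\tfrac12|u|^4+(c-b)|u|^2\bigr)dx
\leq-\frac{1+\delta}{\ell^3}\int_Ye_{(1+\ell^{-2})c}(\Omega_L,Q_\ell(y))\,dy
+C\ell^{-7/4}\|u\|_2^2\,.
\end{equation}
If $b\leq\theta/2$, take $D=\Omega$ and $c=2\theta/3$. The integral over $Y$
vanishes by Proposition~\ref{prop-W}, so $u=0$. Since $M=0$ as well, the theorem
holds in this case.

If $b>\theta/2$, take $c=b$. The last term of \eqref{eq-local} is at most
$\delta\|u\|_4^4+C\delta L^2$, and \eqref{eq-WW} also holds with
$(1+\ell^{-2})b$ in place of $b'$. The case $D=\Omega$ then shows that
$\|u\|_4^4\leq CN$. For general $D$, it follows that
\[
\frac12\int_{LD}|u|^4\,dx\leq-\ell^{-3}\int_Ye_b(\Omega_L,Q_\ell(y))\,dy+C\delta N\,.
\]
Let $D'$ be the closed $(2\ell/L)$-neighborhood of $D$. Every $y\in Y$ lies in
$LD'$, and so does its foot point $p$ if $\dist(y,\partial\Omega_L)<\ell$. Apply
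\eqref{eq-deep} and \eqref{eq-layer} in $LD'$, divide by $Lb$, and use
\eqref{eq-gE2}. This gives
\[
\frac{\kappa^2}2\int_D|\psi|^4\,dx\leq M(D')
+o\bigl(\max(\kappa,[\kappa-H]_+^2)\bigr)\,.
\]
Since $E$ is bounded and $D'$ decreases to $\overline D$, we may replace $D'$ by
$\overline D$. This proves (1).

For a minimizer, the variation in the direction $\psi$ shows that the first
integral in \eqref{eq-GL} equals $-\frac{\kappa^2}2\int_\Omega|\psi|^4$. Hence, by
Theorem~\ref{thm-main},
\[
\frac{\kappa^2}2\int_\Omega|\psi|^4\,dx\geq-\Egs(\kappa,H)
=M(\overline\Omega)+o\bigl(\max(\kappa,[\kappa-H]_+^2)\bigr)\,.
\]
The hypothesis in (2) gives
$M(\overline\Omega)=M(\overline D)+M(\overline{\Omega\setminus D})$. Subtracting
(1) for $\Omega\setminus D$ completes the proof.\qed

\end{document}
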